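\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\normmm}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
 \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Rr}{\mathfrak{R}}
\newcommand{\Cs}{C^{\infty}_{0,\sigma}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short proof of $L^p$-$L^q$ estimates]{A short proof of the $L^p$-$L^q$
estimates for the Oseen semigroup around a steady flow past a rotating obstacle}
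\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Miao and Zheng proved $L^p$-$L^q$ estimates for the semigroup obtained by
linearizing the Navier-Stokes equations at a small steady flow past a translating
and rotating body. We derive their theorem from the energy inequality, the heat
kernel and the known short time smoothing of the semigroup. No resolvent estimate,
pressure estimate or previously known decay estimate in an exterior domain is used.
The smallness condition on the steady flow becomes explicit and independent of the
exponents. The stability of the steady flow in $L^3$ follows.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let a rigid body move through a viscous incompressible liquid with constant
translational velocity $\Rr e_1$ and constant angular velocity $\omega e_1$, where
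$e_1=(1,0,0)$. Seen from the body, the liquid occupies a fixed exterior domain
$\Omega\subset\R^3$, which we take to be of class $C^3$. A disturbance $u$ of a
steady flow $w$ in $\Omega$ obeys
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu-\Delta u-\Rr\partial_1u-\omega\big((e_1\times x)\cdot\nabla u-e_1\times u\big)\\
&\qquad\qquad+w\cdot\nabla u+u\cdot\nabla w+u\cdot\nabla u+\nabla P=0,\\
&\Div u=0,\qquad u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
and vanishes at infinity. By Kato's method \cite{Ka84}, the stability of $w$ reduces
to $L^p$-$L^q$ estimates for the linear part of \eqref{NS}.

For $w=0$, such estimates were obtained by Iwashita \cite{Iw89} when
$\Rr=\omega=0$, by Kobayashi-Shibata \cite{KS98} when $\omega=0$, by Hishida-Shibata
\cite{HS09} when $\Rr=0$, and by Shibata \cite{Shi08} in general. These papers rest
on a study of the resolvent. Maremonti-Solonnikov \cite{MS97} treated the Stokes
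semigroup by energy estimates and duality. Hishida developed this approach for moving
bodies, even with time-dependent velocities. In \cite{Hi18} he obtained the estimates
of the solution by a bootstrap over the exponents. In \cite{Hi20} he obtained those
of its gradient, through local energy decay and an analysis of the time derivative
and the pressure. The method was carried over to a ball interacting with a
subcritical background flow in \cite{Hi23}, and to weighted spaces in \cite{As26}.

For $w\neq0$, Borchers-Miyakawa \cite{BM95} estimated the full linearized semigroup
when $\Rr=\omega=0$. When $\Rr\ne0$, Enomoto-Shibata \cite{ES05} and Shibata
\cite{Shi08} proved stability by treating the terms containing $w$ as a perturbation.
They assumed that $w$ and $\nabla w$ are small in Lebesgue spaces with exponents on
both sides of $3$ and of $\frac32$, respectively. Li-Miao-Zheng \cite{LMZ} considered
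the flows with a wake studied by Galdi-Kyed \cite{GK11}, and measured them by
\[
\normmm{w}_{\varepsilon,\Omega}=\sup_{x\in\Omega}
\big((1+|x|)|w(x)|+(1+|x|)^{\frac32}|\nabla w(x)|\big)
\big(1+|\Rr|s_{\Rr}(x)\big)^{\frac12-\varepsilon},
\]
where $s_{\Rr}(x)=|x|+\frac{\Rr}{|\Rr|}x_1$ and $0<\varepsilon<\frac12$. This norm
does not control $\nabla w$ in $L^{3/2}$. When it is small, they proved the
$L^p$-$L^q$ estimates for the full linearized semigroup and its adjoint. Their proof
is a long analysis of resolvent problems in $\R^3$, in a bounded domain and in
$\Omega$. The purpose of this paper is to give a short proof of their theorem.

\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $\langle\cdot,\cdot\rangle$
for the usual pairing. Vectors and matrices carry the Euclidean norm, and functions
on $\Omega$ are extended by zero. We put
\[
p'=\tfrac p{p-1},\qquad \kappa(p,q)=\tfrac32\big(\tfrac1p-\tfrac1q\big).
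\]
We fix an open ball $B_R\supset\R^3\setminus\Omega$ and set $U=B_{R+1}$. The symbol
$\lesssim$ means $\le C$, where $C$ depends only on the exponents involved and on the
data $\Omega,\varepsilon,\Rr_*,\Rr^*,\omega^*$ of \eqref{hyp} below.

For $D=\Omega$ or $\R^3$ and $1<p<\infty$, let $\J^p(D)$ be the closure in $L^p$ of
the space $\Cs(D)$ of solenoidal test fields. It consists of the solenoidal $L^p$
fields with zero normal trace. By the Helmholtz decomposition \cite{Miy82,SS92}, the
projection $\PP:L^p(\Omega)\to\J^p(\Omega)$ is bounded, symmetric and independent of
$p$, and the dual of $\J^p(D)$ is $\J^{p'}(D)$.

To treat an operator and its adjoint together, we set
\begin{gather*}
L_\pm=-\Delta\mp\Rr\partial_1\mp\omega\big((e_1\times x)\cdot\nabla-e_1\times\big),\\
B_+u=w\cdot\nabla u+u\cdot\nabla w,\qquad
B_-u=-w\cdot\nabla u+\textstyle\sum_ku_k\nabla w_k,\\
D_p=\big\{u\in W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)\cap\J^p(\Omega)\,\big|\,
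(e_1\times x)\cdot\nabla u\in L^p(\Omega)\big\}.
\end{gather*}

\subsection{Main results}
Throughout the paper we assume that
\begin{equation}\label{hyp}
0<\Rr_*\le|\Rr|\le\Rr^*,\quad|\omega|\le\omega^*,\quad0<\varepsilon<\tfrac12,\quad
\Div w=0,\quad\normmm{w}_{\varepsilon,\Omega}\le\tfrac14.
\end{equation}
The size of $w$ enters only through two consequences of \eqref{hyp}, see Lemma
\ref{Lem-w}: for some $m=m(\varepsilon)\in(2,3)$,
\begin{equation}\label{w}
|x||w(x)|\le\tfrac14,\qquad\|w\|_{W^{1,r}(\Omega)}\lesssim1\quad(m\le r\le\infty).
\end{equation}
If $u\in W^{1,r}(\Omega)$ and $v\in W^{1,r'}(\Omega)$ are solenoidal and one of them
vanishes on $\partial\Omega$, integration by parts gives
\begin{equation}\label{B}
\langle B_+u,v\rangle=\langle u,B_-v\rangle
=-\int_\Omega\big(u\cdot(w\cdot\nabla v)+w\cdot(u\cdot\nabla v)\big)\dd x.
\end{equation}

As in \cite{LMZ}, the semigroups are defined by perturbing Shibata's generation
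theorem \cite{Shi10}. The routine argument is recalled in the Appendix, and it gives
no decay.

\begin{proposition}\label{Pro-gen}
For $1<p<\infty$, the operators $-\PP(L_\pm+B_\pm)$ with domain $D_p$ generate $C_0$
semigroups $T_\pm(t)$ in $\J^p(\Omega)$. They are independent of $p$ and adjoint to
each other. For every $t_0>0$,
\begin{equation}\label{short}
\|T_\pm(t)f\|_p+t^{\frac12}\|\nabla T_\pm(t)f\|_p\le C_{t_0}\|f\|_p,\qquad0<t\le t_0,
\end{equation}
where $C_{t_0}$ depends only on $t_0,p,\Omega,\Rr^*,\omega^*$.
\end{proposition}

In \cite{LMZ}, $T_+$ and $T_-$ are denoted by $T_{\Rr,\omega,w}$ and
$T^*_{\Rr,\omega,w}$. The theorem to be proved is the following.

\begin{theorem}\label{TH-main}
Assume \eqref{hyp} and let $1<p<\infty$. Then for all $f\in\J^p(\Omega)$ and $t>0$,
\begin{align}
\|T_\pm(t)f\|_q&\lesssim t^{-\frac32(\frac1p-\frac1q)}\|f\|_p,&&p\le q<\infty,\label{sem-1}\\
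\|\nabla T_\pm(t)f\|_q&\lesssim t^{-\frac12-\frac32(\frac1p-\frac1q)}\|f\|_p,&&p\le q\le3.\label{sem-2}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.5]{LMZ}, including the uniformity in $\Rr$, $\omega$
and $w$. There, $\frac14$ is replaced by an unspecified small number depending on
$p,\Rr_*,\Rr^*,\omega^*$, and $\varepsilon<3-\frac3p$ is required when $p<\frac65$.
Remark \ref{Rem-inf} below adds the case $q=\infty$ of \eqref{sem-1} and shows that
the constants can be taken independent of $q$.
\end{remark}

The integral form of \eqref{NS} is
\begin{equation}\label{int}
u(t)=T_+(t)u_0-\int_0^tT_+(t-s)\PP(u\cdot\nabla u)(s)\dd s.
\end{equation}
From Theorem \ref{TH-main} we recover the stability result \cite[Theorem 1.6]{LMZ}.

\begin{theorem}\label{TH-stab}
Assume \eqref{hyp}. There is $\eta>0$, depending only on
$\Omega,\varepsilon,\Rr_*,\Rr^*,\omega^*$, with the following property. If
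$u_0\in\J^3(\Omega)$ and $\|u_0\|_3\le\eta$, then \eqref{int} has exactly one
solution with $u\in C_b([0,\infty);\J^3(\Omega))$ and
$t^{1/2}\nabla u\in C_b([0,\infty);L^3(\Omega))$. It satisfies
\[
\lim_{t\to\infty}\|u(t)\|_3=0,\qquad
t^{\frac12-\frac3{2q}}\|u(t)\|_q+t^{\frac12}\|\nabla u(t)\|_3\lesssim\|u_0\|_3
\quad(3\le q<\infty).
\]
\end{theorem}

Let us outline the proof of Theorem \ref{TH-main}. By duality and interpolation,
only the cases $p<\frac65$ and $p=3$ need an argument. In each case we bound the
unknown constant in terms of itself. Let $u(t)=T_\pm(t)f$ and
\begin{equation}\label{N}
N(t)=\sup_{0<s\le t}\big(\|u(s)\|_p+s^{\frac12}\|\nabla u(s)\|_p\big).
\end{equation}
The energy inequality gives $\|u(t)\|_2\lesssim N(t)t^{-\kappa(p,2)}$, and
$\kappa(p,2)>\frac12$ exactly when $p<\frac65$. For such $p$, the obstacle and the
flow $w$ change $u$ during the time interval $[\frac t2,t]$ only by $N(t)$ times a
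negative power of $t$. Summing over dyadic intervals, we can absorb these errors.
This bounds $u$ and $\nabla u$ at the same time, and \eqref{sem-1} follows. For
$p=3$, Duhamel's formula and \eqref{sem-1} show that the best constant $M(t)$ up to
time $t$ satisfies $M\lesssim1+M^{1-\gamma}$ with some $\gamma>0$.

Several ingredients are borrowed. The passage from an $L^p$ bound to $L^2$ decay is
Nash's argument \cite{Na58}. The combination of energy, duality and a truncated whole
space solution comes from \cite{MS97,Hi18}, and the idea of proving \eqref{sem-1}
before the gradient estimate in $L^3$ comes from \cite{Hi20}. These are the closest
earlier works in method. The gain from $w\in L^m$ with $m<3$ is used in
\cite{ES05,LMZ,Hi23}. Truncating a solenoidal field through a normalized vector
potential is a known device, see for instance \cite{IK09}. What we add are the two
absorption arguments. They replace the resolvent analysis of \cite{LMZ} and, already
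for $w=0$, the bootstrap, the local energy decay and the pressure analysis of
\cite{Hi18,Hi20}. The pressure never appears because we only truncate whole space
solutions.

Section 2 contains the truncation. Section 3 treats $p<\frac65$, and Section 4
completes the proof of Theorem \ref{TH-main}. Theorem \ref{TH-stab} is proved in
Section 5. The Appendix verifies \eqref{w} and Proposition \ref{Pro-gen}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The problem in $\R^3$ and its truncation}

Let $\mathcal O(\vartheta)$ be the rotation by the angle $\vartheta$ about $e_1$. The
equation $(\partial_t+L_\pm)v=0$ in $\R^3$ is solved by
\[
(S_\pm(t)f)(x)=\mathcal O(\pm\omega t)^T(e^{t\Delta}f)
\big(\mathcal O(\pm\omega t)x\pm\Rr te_1\big).
\]
This is the heat flow followed by a rigid motion. Hence $S_+(t)$ and $S_-(t)$ are
adjoint to each other, both $S_\pm(t)$ and $L_\pm$ commute with $\curl$, and
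\begin{equation}\label{heat}
\|S_\pm(t)f\|_p\le\|f\|_p,\qquad
\|\nabla^{k+j}S_\pm(t)f\|_q\lesssim t^{-\frac j2-\kappa(p,q)}\|\nabla^kf\|_p
\end{equation}
for $1\le p\le q\le\infty$ and $j,k\ge0$.

Given $\varphi\in\Cs(\R^3)$, we put
\begin{equation}\label{a}
a(t)=S_\pm(t)\curl(-\Delta)^{-1}\varphi,\qquad v(t)=\curl a(t)=S_\pm(t)\varphi.
\end{equation}
The Calder\'on-Zygmund inequality gives $\|\nabla a(0)\|_r\lesssim\|\varphi\|_r$ for
$1<r<\infty$.

\begin{lemma}\label{Lem-cut}
Let $a,v$ be as in \eqref{a}. There are smooth fields $b(t),g(t)$, supported in $U$,
such that for $k=0,1$ and $1\le r\le\infty$,
\begin{equation}\label{bg}
\|b\|_r\lesssim\|a\|_{L^r(U)},\qquad
\|b\|_{W^{k+1,r}}+\|g\|_{W^{k,r}}\lesssim\|\nabla a\|_{W^{k,r}(U)},
\end{equation}
and such that $z=v-\curl b$ vanishes in $B_R$ and satisfies
\begin{equation}\label{Duh}
z(t)=T_\pm(t)z(0)+\int_0^tT_\pm(t-s)\PP h(s)\dd s,\qquad h=\curl g+B_\pm z.
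\end{equation}
\end{lemma}

\begin{proof}
Take $0\le\chi\in C_0^\infty(U)$ with $\chi=1$ in $B_R$, and define
\[
\tilde a=a-\frac{\int\chi a\dd x}{\int\chi\dd x},\qquad b=\chi\tilde a,\qquad
g=-(\partial_t+L_\pm)b=-[L_\pm,\chi]\tilde a-\chi c,
\]
where $c=(\partial_t+L_\pm)\tilde a$. Since $(\partial_t+L_\pm)a=0$ and $a-\tilde a$
does not depend on $x$, neither does $c$. Since $\int\chi\tilde a\dd x=0$ for all
$t$, we have $c\int\chi\dd x=\int\chi L_\pm\tilde a\dd x$. Integration by parts then
gives $|c|\lesssim\|\tilde a\|_{L^1(U)}$. The commutator $[L_\pm,\chi]$ has order one
and is supported in $U$. Thus \eqref{bg} follows from Poincar\'e's inequality
$\|\tilde a\|_{L^r(U)}\lesssim\|\nabla a\|_{L^r(U)}$.

The field $z=\curl((1-\chi)\tilde a)$ is solenoidal, vanishes in $B_R$ and equals $v$
outside $U$. So it is a smooth function of $t\ge0$ with values in the Schwartz class,
and it lies in $D_r$ for every $1<r<\infty$. Moreover $(\partial_t+L_\pm+B_\pm)z=h$ in
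$\Omega$. Applying $\PP$ and Duhamel's formula, we get \eqref{Duh}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Behavior of $T_\pm(t)$ on $\J^p(\Omega)$ for $p<\frac65$}

In this section $1<p<\frac65$, $0\neq f\in\Cs(\Omega)$ and $u(t)=T_\pm(t)f$. Then
$u(t)\in D_r$ for every $1<r<\infty$. The quantity $N(t)$ in \eqref{N} is
nondecreasing, and it is finite by \eqref{short}.

\subsection{Consequences of the energy inequality}

\begin{lemma}\label{Lem-Nash}
Let $p\le\ell\le2$. Then
\begin{align}
\|u(t)\|_\ell+\Big(\int_{t/2}^t\|\nabla u(s)\|_\ell^2\dd s\Big)^{\frac12}
&\lesssim N(t)t^{-\kappa(p,\ell)},&&t>0,\label{Nash-1}\\
\|\nabla u(t)\|_\ell&\lesssim N(t)t^{-\kappa(p,\ell)},&&t\ge2.\label{Nash-2}
\end{align}
\end{lemma}

\begin{proof}
The operator $L_\pm+\Delta$ is skew-symmetric, so
$\langle L_\pm u,u\rangle=\|\nabla u\|_2^2$. In \eqref{B} with $v=u$, the first term
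integrates to zero. Hence \eqref{w} and Hardy's inequality
$\||x|^{-1}u\|_2\le2\|\nabla u\|_2$ give
$|\langle B_\pm u,u\rangle|\le\frac12\|\nabla u\|_2^2$. Therefore
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm ds}\|u(s)\|_2^2+\|\nabla u(s)\|_2^2\le0.
\end{equation}
Write $\kappa=\kappa(p,2)$ and $y(s)=\|u(s)\|_2^2$. The Gagliardo-Nirenberg inequality
$\|u\|_2^{1+2\kappa}\lesssim\|u\|_p\|\nabla u\|_2^{2\kappa}$ turns \eqref{energy} into
\[
N(t)^{-\frac1\kappa}y^{1+\frac1{2\kappa}}\lesssim-y'\quad\text{on }(0,t).
\]
Integration yields $\|u(t)\|_2\lesssim N(t)t^{-\kappa}$. By \eqref{energy} we also
have $\int_{t/2}^t\|\nabla u\|_2^2\dd s\le\|u(\frac t2)\|_2^2$. This proves
\eqref{Nash-1} for $\ell=2$. For $\ell=p$ it holds by the definition of $N$, and
H\"older's inequality gives the intermediate cases. Finally
$\|\nabla u(t)\|_\ell\lesssim\|u(t-1)\|_\ell$ by \eqref{short}, which proves
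\eqref{Nash-2}.
\end{proof}

\subsection{Behavior for large time}
Define $\ell\in(p,2]$ and $\delta$ by
\[
\tfrac1p-\tfrac1\ell=\min\big\{\tfrac1m,\tfrac1p-\tfrac12\big\},\qquad
\kappa(p,\ell)=\tfrac12+\delta.
\]
Then $\delta>0$, because $m<3$ and $p<\frac65$. By \eqref{w} and the H\"older and
Sobolev inequalities,
\begin{equation}\label{Hol}
\big\|(|w|+|\nabla w|)F\big\|_{L^p(\Omega)}\lesssim\|F\|_\ell\quad(F\in L^\ell),\qquad
\|u\|_{W^{1,p}(U)}\lesssim\|\nabla u\|_\ell.
\end{equation}
The next lemma compares $u$ with a whole space solution on $[\frac t2,t]$.

\begin{lemma}\label{Lem-key}
For $t\ge4$ and $j=0,1$,
\begin{equation}\label{key}
t^{\frac j2}\big\|\nabla^j\big(u(t)-S_\pm(\tfrac t2)u(\tfrac t2)\big)\big\|_p
\lesssim N(t)t^{-\frac\delta2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $E=N(t)t^{-\frac12-\delta}$. Lemma \ref{Lem-Nash} gives
\begin{equation}\label{E}
\sup_{t/2\le s\le t}\|u(s)\|_{W^{1,\ell}}
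+\Big(\int_{t/2}^t\|\nabla u(s)\|_\ell^2\dd s\Big)^{\frac12}\lesssim E.
\end{equation}
The field $e=u(t)-S_\pm(\frac t2)u(\frac t2)\in W^{1,p}(\R^3)$ is solenoidal in
$\R^3$, and so are its derivatives. By duality it suffices to prove
\begin{equation}\label{goal}
|\langle e,\partial^\alpha\psi\rangle|\lesssim E\,t^{\frac{1-j}2}\log t
\end{equation}
for $|\alpha|=j$ and $\psi\in\Cs(\R^3)$ with $\|\psi\|_{p'}\le1$.

We apply Lemma \ref{Lem-cut} to $\varphi=\partial^\alpha\psi$ with the opposite sign
$\mp$. By \eqref{heat} and the Calder\'on-Zygmund inequality,
$\|\nabla^ka(\tau)\|_{p'}\lesssim\tau^{-(j+k-1)/2}$ whenever $j+k\ge1$. Hence
\eqref{bg} gives, at time $\tau$,
\begin{equation}\label{test}
\|b\|_{p'}\lesssim1,\qquad
\|v\|_{p'}+\|\curl b\|_{p'}+\|g\|_{p'}+\tau^{\frac12}\|\nabla v\|_{p'}
\lesssim\tau^{-\frac j2}.
\end{equation}
We have
$\langle e,\varphi\rangle=\langle u(t),v(0)\rangle-\langle u(\frac t2),v(\frac t2)\rangle$
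and $v=z+\curl b$. Pairing \eqref{Duh} at time $\frac t2$ with $u(\frac t2)$, we
therefore find
\begin{equation}\label{pair}
\langle e,\varphi\rangle=\langle\curl u(t),b(0)\rangle
-\langle\curl u(\tfrac t2),b(\tfrac t2)\rangle
-\int_0^{t/2}\langle u(t-\tau),h(\tau)\rangle\dd\tau.
\end{equation}
The first two terms are $O(E)$ by \eqref{Hol}, \eqref{E} and \eqref{test}. With
$u=u(t-\tau)$, the integrand equals
\[
\langle\curl u,g\rangle-\langle B_\pm u,\curl b\rangle+\langle B_\pm u,v\rangle.
\]
We estimate it by \eqref{Hol} and \eqref{test}. The first two pairings are integrals
over $U$, so they are $O(\tau^{-j/2}\|\nabla u\|_\ell)$. The third is
$O(\tau^{-j/2}\|u\|_{W^{1,\ell}})$, which we use for $\tau\le1$. For $\tau\ge1$ we use
\eqref{B} instead:
\[
|\langle B_\pm u,v\rangle|\le2\int_\Omega|w|\big(|\nabla u||v|+|u||\nabla v|\big)\dd x
\lesssim\tau^{-\frac j2}\|\nabla u\|_\ell+\tau^{-\frac{j+1}2}\|u\|_\ell.
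\]
By \eqref{E} and the Cauchy-Schwarz inequality, the integral in \eqref{pair} is
bounded by a constant times
\[
E\int_0^1\tau^{-\frac j2}\dd\tau+E\Big(\int_1^t\tau^{-j}\dd\tau\Big)^{\frac12}
+E\int_1^t\tau^{-\frac{j+1}2}\dd\tau\lesssim E\,t^{\frac{1-j}2}\log t.
\]
This proves \eqref{goal}.
\end{proof}

\begin{proposition}\label{Pro-small}
Let $1<p<\frac65$. For all $f\in\J^p(\Omega)$ and $t>0$,
\[
\|T_\pm(t)f\|_p+t^{\frac12}\|\nabla T_\pm(t)f\|_p+t^{\kappa(p,2)}\|T_\pm(t)f\|_2
\lesssim\|f\|_p.
\]
\end{proposition}

\begin{proof}
By density we may take $f\in\Cs(\Omega)$. Let $4\le t_0<s\le t$. We use \eqref{key}
with $j=0$ at the times $s,\frac s2,\frac s4,\dots$, as long as they exceed $t_0$.
Since $S_\pm$ is a contraction in $L^p$,
\[
\|u(s)\|_p\le N(t_0)+CN(t)\sum_{n\ge0}(2^nt_0)^{-\frac\delta2}.
\]
This bound is trivially true for $s\le t_0$ as well. For $t_0<s\le t$, \eqref{key}
with $j=1$ and \eqref{heat} give
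$s^{1/2}\|\nabla u(s)\|_p\lesssim\|u(\frac s2)\|_p+N(t)t_0^{-\delta/2}$. Altogether,
\[
N(t)\le C_1N(t_0)+C_1t_0^{-\frac\delta2}N(t),
\]
with $C_1$ independent of $t_0$, $t$ and $f$. Fix $t_0$ so large that
$C_1t_0^{-\delta/2}\le\frac12$. Then $N(t)\le2C_1N(t_0)\lesssim\|f\|_p$ by
\eqref{short}. The $L^2$ bound follows from \eqref{Nash-1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$L^p$-$L^q$ estimates of $T_\pm(t)$}

Theorem \ref{TH-main} is the combination of the next two statements.

\begin{corollary}\label{Cor}
The estimate \eqref{sem-1} holds for $1<p\le q<\infty$.
\end{corollary}

\begin{proof}
Choose $r\in(1,\frac65)$ with $r\le p\le q\le r'$. Proposition \ref{Pro-small} gives
\eqref{sem-1} for the pairs $(r,r)$ and $(r,2)$ and for both signs. Duality gives the
pairs $(r',r')$ and $(2,r')$, and the semigroup property gives $(r,r')$. The
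Riesz-Thorin theorem for $T_\pm(t)\PP$, applied to $(r,r)$, $(r,r')$ and $(r',r')$,
gives the pair $(p,q)$.
\end{proof}

\begin{proposition}\label{Pro-3}
Set $[u]=\|u\|_\infty+\|\nabla u\|_3$. For all $f\in\J^3(\Omega)$ and $t>0$,
\begin{equation}\label{end}
[T_\pm(t)f]\lesssim t^{-\frac12}\|f\|_3.
\end{equation}
Moreover, \eqref{sem-2} holds for $1<p\le q\le3$.
\end{proposition}

\begin{proof}
We carry out the whole proof first for $T_-$ and then for $T_+$. Thus \eqref{sem-2}
for $T_-$ is available when we treat $T_+$. For the sign under consideration, let
\[
M(t)=\sup\big\{s^{\frac12}[T_\pm(s)f]\;\big|\;0<s\le t,\ f\in\J^3(\Omega),\
\|f\|_3\le1\big\}.
\]
For $s\le1$ and $\|f\|_3\le1$, \eqref{short} and \eqref{sem-1} give
$\|\nabla^jT_\pm(s)f\|_6\lesssim s^{-\frac14-\frac j2}$, $j=0,1$. Together with
\eqref{short} for $p=3$ and the inequality
$\|u\|_\infty^2\lesssim\|u\|_6\|\nabla u\|_6$, this shows that $M(1)\lesssim1$.
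Writing $T_\pm(s)=T_\pm(1)T_\pm(s-1)$ for $s>1$, we get the rough bound
\begin{equation}\label{rough}
M(t)\lesssim(1+t)^{\frac12}.
\end{equation}

\textbf{Step 1: Duhamel's formula.}
Let $f\in\Cs(\Omega)$ with $\|f\|_3\le1$, and apply Lemma \ref{Lem-cut} to
$\varphi=f$. Then $\curl b(0)=f-z(0)$ belongs to $\Cs(\Omega)$, and
\begin{equation}\label{forward}
T_\pm(t)f=z(t)+T_\pm(t)\curl b(0)-\int_0^tT_\pm(t-s)\PP h(s)\dd s.
\end{equation}
We have $\|\nabla a(0)\|_3\lesssim1$, and so
$\|\nabla a(s)\|_\infty+\|\nabla^2a(s)\|_3\lesssim s^{-1/2}$ by \eqref{heat}. Hence
\eqref{bg} gives
\begin{equation}\label{z}
[z(s)]+\|\curl g(s)\|_3\lesssim s^{-\frac12},\qquad\|\curl b(0)\|_{3/2}\lesssim1.
\end{equation}
In particular, by \eqref{sem-1},
\begin{equation}\label{b0}
[T_\pm(t)\curl b(0)]\lesssim\|T_\pm(t-1)\curl b(0)\|_3\lesssim t^{-\frac12},
\qquad t\ge2.
\end{equation}

\textbf{Step 2: The source term.}
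Put $\gamma=\frac3{2m}-\frac12\in(0,\frac14)$. We claim that
\begin{equation}\label{source}
\|T_\pm(\tau)\PP h(s)\|_3\lesssim(1+\tau)^{-\frac12-\gamma}s^{-\frac12},
\qquad\tau,s>0.
\end{equation}
For $\tau\le1$ this holds because $\|h(s)\|_3\lesssim s^{-1/2}$, by \eqref{z} and
\eqref{w}. For $\tau\ge1$, let $y=T_\mp(\tau)\psi$, where $\psi\in\Cs(\Omega)$ and
$\|\psi\|_{3/2}\le1$. Define $\mu\in(3,6)$ by $\frac1\mu=\frac23-\frac1m$. By
\eqref{B}, H\"older's inequality and the support of $g$,
\begin{gather*}
|\langle\curl g,y\rangle|\lesssim\|\curl g\|_3\|y\|_\mu,\qquad
|\langle B_-z,y\rangle|\le2\|w\|_m\|\nabla z\|_3\|y\|_\mu,\\
|\langle B_+z,y\rangle|\le2\|w\|_m\|z\|_\infty\|\nabla y\|_{m'}.
\end{gather*}
By \eqref{sem-1}, $\|y\|_\mu\lesssim\tau^{-\frac12-\gamma}$. The last pairing occurs
only for $T_+$. In that case $y=T_-(\tau)\psi$, and since $\frac32<m'<2$,
\eqref{sem-2} for $T_-$ gives $\|\nabla y\|_{m'}\lesssim\tau^{-\frac12-\gamma}$. Now
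\eqref{source} follows from \eqref{z} by duality.

\textbf{Step 3: Absorption.}
For $0<\tau\le t$, \eqref{rough} implies
$M(\frac\tau2)\lesssim M(t)^{1-\gamma}(1+\tau)^{\gamma/2}$. Writing
$T_\pm(\tau)=T_\pm(\frac\tau2)^2$ and using \eqref{source}, we obtain
\[
[T_\pm(\tau)\PP h(s)]\lesssim M(t)^{1-\gamma}K(\tau)s^{-\frac12},\qquad
K(\tau)=\tau^{-\frac12}(1+\tau)^{-\frac{1+\gamma}2}.
\]
The kernel $K$ is integrable on $(0,\infty)$ and $K(\tau)\le\tau^{-1}$. Splitting at
$s=\frac t2$, we get $\int_0^tK(t-s)s^{-1/2}\dd s\lesssim t^{-1/2}$. Thus
\eqref{forward}--\eqref{b0} yield $t^{1/2}[T_\pm(t)f]\lesssim1+M(t)^{1-\gamma}$ for
$t\ge2$. By density, \eqref{rough} and the monotonicity of $M$,
\[
M(t)\lesssim1+M(t)^{1-\gamma},\qquad t>0.
\]
As $M(t)$ is finite, it is bounded. This is \eqref{end}.

Interpolating $\nabla T_\pm(t)\PP$ between Proposition \ref{Pro-small} and
\eqref{end}, we obtain \eqref{sem-2} for $1<p=q\le3$. The case $p<q$ follows from
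\eqref{sem-1} and the semigroup property.
\end{proof}

The proof of Theorem \ref{TH-main} is complete. The following supplement is not used
elsewhere.

\begin{remark}\label{Rem-inf}
The estimate \eqref{sem-1} also holds for $q=\infty$. By H\"older's inequality, the
constants in Theorem \ref{TH-main} are then independent of $q$.

For $p\le3$, combine \eqref{end} with Corollary \ref{Cor}. Let $p>3$ and
$f\in\Cs(\Omega)$ with $\|f\|_p\le1$. For $t\le1$, use \eqref{short} and
$\|u\|_\infty\lesssim\|u\|_p^{1-3/p}\|\nabla u\|_p^{3/p}$. For $t\ge1$, use
\eqref{forward}, where now $\|\nabla a(s)\|_\infty\lesssim s^{-3/(2p)}$ and
$\|\nabla^2a(s)\|_p\lesssim s^{-1/2}$. By \eqref{bg} and \eqref{end}, the first two
terms of \eqref{forward} are $O(t^{-3/(2p)})$ in $L^\infty$. Write $h=h_0+B_\pm v$ and
$\rho(s)=s^{-1/2}+s^{-3/(2p)}$. Then $h_0$ is supported in $U$, and
$\|h_0\|_3+\|B_+v\|_3+\|v\|_\infty\lesssim\rho(s)$. Step 2 and \eqref{end} give
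\[
\|T_\pm(\tau)\PP h_0(s)\|_\infty+\|T_+(\tau)\PP B_+v(s)\|_\infty\lesssim K(\tau)\rho(s).
\]
By \eqref{B}, $\|\PP B_-v\|_r\lesssim\|w\|_3\|\nabla v\|_p$ with
$\frac1r=\frac13+\frac1p$. Since $r<3$, it follows that
$\|T_-(\tau)\PP B_-v(s)\|_\infty\lesssim\tau^{-\frac12-\frac3{2p}}s^{-\frac12}$. With
$\tau=t-s$, both bounds integrate over $(0,t)$ to $O(t^{-3/(2p)})$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability in $L^3(\Omega)$}

\begin{proof}[Proof of Theorem \ref{TH-stab}]
We follow Kato \cite{Ka84}. Let $X$ be the Banach space of fields in the class of the
theorem which vanish on $\partial\Omega$ for $t>0$, as every solution of \eqref{int}
does. Set
\[
\|u\|_X=\sup_{s>0}\big(\|u(s)\|_3+s^{\frac12}\|\nabla u(s)\|_3\big),\qquad
|u|_t=\sup_{0<s\le t}\big(s^{\frac14}\|u(s)\|_6+s^{\frac12}\|\nabla u(s)\|_3\big).
\]
The Gagliardo-Nirenberg inequality
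\begin{equation}\label{GN}
\|u\|_q\lesssim\|u\|_3^{3/q}\|\nabla u\|_3^{1-3/q},\qquad3\le q<\infty,
\end{equation}
gives $|u|_t\lesssim\|u\|_X$. Applied to $u(s)-\psi$, with $\psi\in\Cs(\Omega)$ close
to $u(0)$ in $L^3$, it also shows that $s^{1/4}\|u(s)\|_6\to0$ as $s\to0$ for every
$u\in X$.

Let $Q(u,v)(t)=\int_0^tT_+(t-s)\PP(u\cdot\nabla v)(s)\dd s$. Theorem \ref{TH-main}
with $(p,q)=(2,3)$ gives, for $j=0,1$,
\begin{equation}\label{Q}
\begin{aligned}
t^{\frac j2}\|\nabla^jQ(u,v)(t)\|_3
&\lesssim t^{\frac j2}\int_0^t(t-s)^{-\frac14-\frac j2}\|u(s)\|_6\|\nabla v(s)\|_3\dd s\\
&\lesssim|v|_t\sup_{0<s\le t}s^{\frac14}\|u(s)\|_6.
\end{aligned}
\end{equation}
The right side tends to zero with $t$. Continuity for $t>0$ follows by dominated
convergence after the substitution $s=\lambda t$. So $Q:X\times X\to X$ is bounded.
Next, Theorem \ref{TH-main} and the density of $\Cs(\Omega)$ show that
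$T_+(\cdot)u_0\in X$ has norm $O(\|u_0\|_3)$, that $|T_+(\cdot)u_0|_t\to0$ as $t\to0$,
and that $\|T_+(t)u_0\|_3\to0$ as $t\to\infty$. For small $\eta$, the contraction
principle gives a solution with $\|u\|_X\lesssim\|u_0\|_3$. Its $L^q$ bounds follow
from \eqref{GN}.

By \eqref{int} and \eqref{Q}, every solution in $X$ satisfies $|u|_t\to0$ as $t\to0$.
By \eqref{GN} and \eqref{Q}, two solutions satisfy
$|u-\tilde u|_t\lesssim(|u|_t+|\tilde u|_t)|u-\tilde u|_t$, so they agree for small
$t$. Restarting at the last time up to which they agree, we obtain uniqueness.

Finally, \eqref{sem-1} with $(p,q)=(\frac32,3)$ yields
\[
\|u(t)\|_3\le\|T_+(t)u_0\|_3
+C\|u\|_X\int_0^1(1-\lambda)^{-\frac12}\lambda^{-\frac12}\|u(\lambda t)\|_3\dd\lambda.
\]
Hence $\Lambda=\limsup_{t\to\infty}\|u(t)\|_3$ satisfies
$\Lambda\le C\pi\|u\|_X\Lambda$. For small $\eta$ this forces $\Lambda=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
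\section{Appendix}

\begin{lemma}\label{Lem-w}
Assume \eqref{hyp} and put $\beta=\frac12-\varepsilon$. Then \eqref{w} holds with
$m=3-\frac\beta2$.
\end{lemma}

\begin{proof}
The pointwise bound and the case $r=\infty$ are immediate, so it suffices to treat
$r=m$. We have $(|w|+|\nabla w|)^m\le(1+|x|)^{-m}(\Rr_*s_{\Rr}(x))^{-\beta}$. In polar
coordinates, the integral of the right side over $\R^3$ equals
\[
2\pi\Rr_*^{-\beta}\int_{-1}^1(1+\zeta)^{-\beta}\dd\zeta
\int_0^\infty(1+\varrho)^{-m}\varrho^{2-\beta}\dd\varrho.
\]
It is finite because $\beta<1$ and $m+\beta>3$.
\end{proof}

Apart from the Helmholtz decomposition, the next lemma is the only result on exterior
domains that we quote. It is due to Geissert-Heck-Hieber \cite{GHH06} for $\Rr=0$ and
to Shibata \cite{Shi10} in general. For the uniformity of the constant, see also
\cite{HR14} and \cite[Propositions 2.1 and 3.1]{Hi18}.

\begin{lemma}[\cite{GHH06,Shi10}]\label{Lem-Shi}
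Let $1<p<\infty$, $|\Rr|\le\Rr^*$ and $|\omega|\le\omega^*$. Then $-\PP L_\pm$ with
domain $D_p$ generates a $C_0$ semigroup $T^0_\pm(t)$ in $\J^p(\Omega)$, independent of
$p$. For $0<t\le t_0$,
\[
\|T^0_\pm(t)f\|_p+t^{\frac12}\|\nabla T^0_\pm(t)f\|_p
\le C_{t_0,p,\Omega,\Rr^*,\omega^*}\|f\|_p.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Pro-gen}]
Since $\|\PP B_\pm u\|_p\lesssim\|u\|_{W^{1,p}}$, Lemma \ref{Lem-Shi} gives
\[
\int_0^{t_1}\|\PP B_\pm T^0_\pm(t)f\|_p\dd t\le\tfrac12\|f\|_p,\qquad f\in D_p,
\]
for small $t_1$. By the Miyadera-Voigt theorem \cite[Corollary III.3.16]{EN00},
$-\PP(L_\pm+B_\pm)$ with domain $D_p$ generates a $C_0$ semigroup, and
\[
T_\pm(t)f=T^0_\pm(t)f-\int_0^tT^0_\pm(t-s)\PP B_\pm T_\pm(s)f\dd s,\qquad f\in D_p.
\]
We solve this Volterra equation by iteration on $(0,t_0]$. The $n$-th term of the
resulting series is bounded in $W^{1,p}$ by
$C^{n+1}t^{\frac{n-1}2}\|f\|_p/\Gamma(\frac{n+1}2)$. Hence
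$\|T_\pm(t)f\|_{W^{1,p}}\le C_{t_0}t^{-1/2}\|f\|_p$. Inserting this in the equation
and using density, we get \eqref{short}. The terms of the series do not depend on $p$,
so neither does $T_\pm(t)$.

For $u\in D_p$ and $v\in D_{p'}$, integration by parts and \eqref{B} give
$\langle(L_++B_+)u,v\rangle=\langle u,(L_-+B_-)v\rangle$. The unbounded drift produces
no term at infinity, because $e_1\times x$ is tangent to the spheres centered at the
origin. Therefore $\langle T_+(s)u,T_-(t-s)v\rangle$ is constant in $s\in[0,t]$, and
the two semigroups are adjoint.
\end{proof}

\end{document}
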